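\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}

\title[The shortest interval for $x+y=z^2$]
{The shortest interval forcing a monochromatic solution to $x+y=z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pach showed that for large $N$ every 2-colouring of $[N,10^4N^4]$ contains a monochromatic solution to $x+y=z^2$. Kim, Liu and Pach later found the least admissible right endpoint up to a factor $2+o(1)$. We determine this endpoint exactly, for every $N$. It equals $N^4/8+O(N^2)$ and is given by a closed formula for all $N\geq 7$. For the equation $x+y=p(z)$, where $p$ has degree $d\geq 3$, we find the main term and show that the second-order term has size $N^{d^2-2d/3+o(1)}$ for almost all $N$.
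\end{abstract}

\maketitle

\section{Introduction}

By a result of Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{cgs}, finitely many colours suffice to destroy all monochromatic solutions to $x+y=z^2$ in $\mathbb{N}$ except $(2,2,2)$. Green and Lindqvist \cite{gl} showed that the number of colours needed is exactly three. To measure how soon two colours fail, let $F(N)$ be the least $L$ such that every 2-colouring of $[N,L]$ contains a monochromatic solution, where $x=y$ is allowed. The argument of \cite{gl} gives $F(N)=O(N^8)$, and Pach \cite{pach} proved that $N^4/27\leq F(N)\leq 10^4N^4$ for large $N$.

Call $p\in\mathbb{Z}[z]$ \emph{admissible} if it has degree $d\geq 2$ and positive leading coefficient, and takes an even value. Liu, Pach and S\'andor \cite{lps} proved that the analogous quantity $F_p(N)$ for the equation $x+y=p(z)$ is finite for every admissible $p$. The best bounds we know of in the literature are those of Kim, Liu and Pach \cite{klp}: for large $N$,
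\begin{equation}\label{klp}
\tfrac12p(M)\leq F_p(N)\leq p(M),\qquad\text{where } M=\lceil p(N)/2\rceil .
\end{equation}
The lower bound comes from giving one colour to $[N,M-1]$ and the other to the remaining integers below $p(M)/2$. Thus $F(N)$ lies between $N^4/8$ and $(1+o(1))N^4/4$.

Our main result determines $F$ completely.

\begin{theorem}\label{main}
We have $F(1)=F(2)=2$, $F(3)=32$, $F(4)=113$, $F(5)=132$ and $F(6)=226$. For $N\geq 7$ put $M=\lceil N^2/2\rceil$ and $t=\lceil\sqrt{M^2/2+N}\,\rceil$. Then
\[
F(N)=\begin{cases}
\lceil M^2/2\rceil &\text{if } t^2-M+1\leq M^2/2,\\
\max\{t^2-M+1,\ M^2-(t-1)^2+N\}&\text{otherwise.}
\end{cases}
\]
Moreover, for $N\geq7$ every 2-colouring of $[N,F(N)-1]$ without a monochromatic solution is constant on $[N,M-1]$.
\end{theorem}

For example, $F(7)=313$, $F(8)=512$, $F(9)=860$ and $F(10)=1250$. The first case of the formula holds on a set of density $1/\sqrt2$. For the other large $N$, the colouring behind \eqref{klp} falls short of the optimum by an amount of order $N^2$. The proof is elementary and needs no computer.

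For higher degree we do not obtain an exact formula. We do show that the lower bound in \eqref{klp} is the main term, and we find the exponent of the next term.

\begin{theorem}\label{poly}
Let $p$ be admissible of degree $d$. Put $M=\lceil p(N)/2\rceil$ and $E(N)=F_p(N)-p(M)/2$.
\begin{itemize}
\item[(a)] If $d=2$, then $E(N)=O(M)$. If $d\geq 3$, then $E(N)=O(M^{d-2/3+\eps})$ for every $\eps>0$.
\item[(b)] If $d\geq 3$ and $0<\delta<1$, then the set of $N$ with $E(N)\leq\delta M^{d-2/3}$ has upper density $O(\delta)$.
\end{itemize}
In particular, for $d\geq3$ we have $E(N)=N^{d^2-2d/3+o(1)}$ along a set of density one.
\end{theorem}

Theorem~\ref{main} is proved in Section~2 and Theorem~\ref{poly} in Section~3. Both proofs start from the monotonicity observation of Pach \cite{pach}, recalled in \eqref{step}. Playing two consecutive changes of colour against each other is an idea of \cite{lps}, and the permutation we use for this is familiar from the periodicity theorem of Fine and Wilf \cite{fw}. Kim, Liu and Pach \cite[Section~2]{klp} iterate \eqref{step} with varying differences, and approximate a target by a greedy combination of finite differences of $p$. We use both of these devices. Theorem~\ref{poly} also relies on Roth's theorem \cite{roth}, which makes it ineffective for $d\geq3$.

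All intervals $[a,b]$ consist of integers, even when $a$ or $b$ is not an integer. The distance from $x$ to the nearest integer is $\|x\|$. Implied constants may depend on $p$ and $\eps$. The two colours are red and blue. A colouring is \emph{good} if it has no monochromatic solution, and $k$ is a \emph{switch} if $k$ and $k+1$ have different colours.

The equation $x-y=z^2$ behaves quite differently, since it is partition regular. See Sanders \cite{sanders} for bounds with many colours, and Kumthekar and Gasarch \cite{kg} for exact two-colour results on equations $x-y=aP(z)$.

\section{Proof of Theorem~\ref{main}}

The first two lemmas are needed again in Section~3, so we state them for any admissible $p$. In all lemmas a good colouring of $[N,L]$ is fixed, and we assume that
\begin{equation}\label{growth}
z<p(z+1)-p(z)\leq p(z)-2z\qquad\text{for all } z\geq N.
\end{equation}
This holds for large $N$, and for all $N\geq5$ if $p(z)=z^2$.

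If two entries of a solution in $[N,L]$ have the same colour, then the third has the other colour. Applying this twice gives the following rule, valid whenever $u,v,x$, $p(u)-x$ and $x+p(v)-p(u)$ lie in $[N,L]$:
\begin{equation}\label{step}
x,u\text{ red and } v\text{ blue}\quad\Longrightarrow\quad x+p(v)-p(u)\text{ red}.
\end{equation}
Also, $(\lfloor p(N)/2\rfloor,M,N)$ is a solution. So if $L\geq M$, then there is a switch, and the first switch is at most $M-1$.

\begin{lemma}\label{chain}
Let $b$ be blue and let $x,y,u_1,\dots,u_r$ be red, where $r\geq1$ and all $u_i<b$. If
\[
x+y+\sum_{i=1}^r\bigl(p(b)-p(u_i)\bigr)=p(b),
\]
then $L<\max\{p(u_1)-x,\ p(u_r)-y\}$.
\end{lemma}

\begin{proof}
Put $x_0=x$, $x_i=x_{i-1}+p(b)-p(u_i)$ and $y_i=p(b)-x_i$. Then
\[
x=x_0<\dots<x_{r-1}=p(u_r)-y,\qquad p(u_1)-x=y_1>\dots>y_r=y.
\]
If the conclusion fails, then all these numbers lie in $[N,L]$. Since $x_{i-1}+y_i=p(u_i)$ and $y_i+x_i=p(b)$, the numbers $x_0,y_1,x_1,\dots,x_{r-1},y_r$ are alternately red and blue. But $y_r=y$ is red.
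\end{proof}

For $r=2$ the hypothesis reads $(p(u_1)-x)+(p(u_2)-y)=p(b)$.

\begin{lemma}\label{two}
Suppose that the first switch $k$ satisfies $p(k)\leq L+N$. Then there is a second switch $l$, and $l<N+p(k+1)-p(k)$. If also $p(l)\leq L+N$, then
\[
p(l+1)-p(l)>p(k)-2N+1.
\]
\end{lemma}

\begin{proof}
We may assume that $[N,k]$ is red. Put $P=p(k+1)-p(k)$. By \eqref{growth} we have $k+1<N+P\leq p(k)-N\leq L$, and by \eqref{step} the number $N+P$ is red. This proves the first assertion. Note that $l$ is blue and $l+1$ is red.

Now put $Q=p(l+1)-p(l)$, and suppose that $p(l)\leq L+N$ and $Q\leq p(k)-2N+1$. We first find a blue $w\in[N,p(k)-N]$ such that $w+P$ is red. If $p(k)$ is even, then $w=p(k)/2$ is blue, so $w+P=p(k+1)-w$ is red. Otherwise $p(k+1)$ is even, and we take $w=(p(k)-P)/2$. Then $w+P=p(k+1)/2$ is red, so $w=p(k)-(w+P)$ is blue. In both cases \eqref{growth} gives $N\leq w\leq p(k)-N$, and hence $w+P\leq p(k+1)-N\leq L$.

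Choose $a$ with $w\in[a,a+Q-1]\subseteq[N,p(k)-N]$, and put
\[
W=[a,a+P+Q-1]\subseteq[N,p(l)-N]\subseteq[N,L].
\]
Define a permutation $\pi$ of $W$ by $\pi(x)=x+P$ if $x<a+Q$, and $\pi(x)=x-Q$ otherwise. In the first case $p(k)-x\in[N,L]$, so \eqref{step} applies with $(u,v)=(k,k+1)$. In the second case $p(l+1)-x=p(l)-\pi(x)\in[N,L]$, so it applies with $(u,v)=(l+1,l)$. Thus $\pi$ maps red elements to red elements. As $W$ is finite, $\pi$ also maps blue elements to blue elements. This is false for $w$.
\end{proof}

For the rest of this section $p(z)=z^2$.

\begin{lemma}\label{short}
Let $k$ be a switch with $k^2\leq L+N$.
\begin{itemize}
\item[(i)] A monochromatic interval ending at $k$ has at most three elements, and only one if $k$ is even.
\item[(ii)] If $k$ is the first switch and $k\geq6$, then there is a second switch $l$, and $\sqrt{L+N}<l\leq N+2k$.
\end{itemize}
\end{lemma}

\begin{proof}
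(i) Put $\Delta_i=(k+1)^2-(k+1-i)^2$, so that $\Delta_0,\dots,\Delta_4$ are $0$, $2k+1$, $4k$, $6k-3$, $8k-8$. Then
\[
(k+1)^2=\begin{cases}
(2k)+\Delta_1+s\Delta_2&\text{if } k=4s+2,\\
(2k-1)+2\Delta_1+s\Delta_2&\text{if } k=4s+4,\\
(2k+i^2-4i-1)+\Delta_1+\Delta_i+s\Delta_4&\text{if } k=8s+2i+1,
\end{cases}
\]
where $s\geq0$ and $0\leq i\leq3$. The term in brackets is a sum of two elements of $[k-1,k]$ in the first two lines, and of $[k-3,k]$ in the third. If the relevant interval were monochromatic, then Lemma~\ref{chain} with $b=k+1$ would give $L<k^2-N$.

(ii) Lemma~\ref{two} gives $l\leq N+2k$. If $l^2\leq L+N$, then $l\leq k+3$ by (i), and Lemma~\ref{two} gives $2k+6\geq 2l>k^2-2N\geq k^2-2k$. This is false for $k\geq6$.
\end{proof}

Let $\Phi(b)$ be the expression obtained from the formula in Theorem~\ref{main} by replacing $M$ with $b$ throughout, including in the definition of $t$. Put
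\[
B=2N+\sqrt{2N^2+2N}\leq 3.5N+1 .
\]

\begin{lemma}\label{long}
Let $b\geq B$ be an integer. Then $b^2/2\leq\Phi(b)<b^2/2+b-N$. If $b-1$ is the first switch, then $L<\Phi(b)$.
\end{lemma}

\begin{proof}
Put $t=\lceil\sqrt{b^2/2+N}\,\rceil$ and $w=b-N$. The assumption $b\geq B$ gives $b^2/2+N\leq w^2$, so $N<t\leq w$. In particular $t-1,t\in[N,b-1]$. Let
\[
I_z=z^2-[N,b-1]=[z^2-b+1,\ z^2-N].
\]
By Lemma~\ref{chain} with $r=2$, the second assertion follows once we know that $\Phi(b)\geq b^2/2$ and that $\Phi(b)$ and $b^2-\Phi(b)$ both lie in $I_{t-1}\cup I_t$.

By the choice of $t$ we have $(t-1)^2-N<b^2/2\leq t^2-N$. If $t^2-b+1\leq b^2/2$, then $\lfloor b^2/2\rfloor$ and $\Phi(b)=\lceil b^2/2\rceil$ lie in $I_t$, and we are done.

Otherwise consider $I_t$ and $b^2-I_{t-1}$. Each has $w$ elements. Their least elements $\alpha=t^2-b+1$ and $\beta=b^2-(t-1)^2+N$ both exceed $b^2/2$, and
\begin{equation}\label{gap}
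(\alpha-b^2/2)+(\beta-b^2/2)=2t-w\leq w .
\end{equation}
Hence $\Phi(b)=\max\{\alpha,\beta\}<b^2/2+w$. Also $|\alpha-\beta|<w$, so $\Phi(b)$ belongs to both intervals.
\end{proof}

\subsection*{The upper bound for $N\geq7$}
We show that if $L\geq M^2/2-1$, then the first switch $k$ equals $M-1$. Since $M\geq B$ for $N\geq7$, Lemma~\ref{long} then gives $F(N)\leq\Phi(M)$. The last assertion of the theorem also follows, once the formula is proved.

Suppose that $k\leq M-2$. If $k+1\geq B$, then Lemma~\ref{long} gives
\[
L<(M-1)^2/2+M-1-N<M^2/2-1,
\]
a contradiction. So $k+1<B$. We now pick a monochromatic interval $[a,b-1]$ such that $b-1$ is a switch and $(b-1)^2>L+N$.
\begin{itemize}
\item If $k^2>L+N$, take $a=N$ and $b=k+1<B$.
\item If $k^2\leq L+N$, then by Lemma~\ref{short} we have $k\leq N+2$, with $k$ odd unless $k=N$, and we can take $a=k+1$ and $b=l+1\leq N+2k+1$.
\end{itemize}
For $N\geq10$ both choices have $b-1\leq3.5N$. This is impossible, because $(3.5N)^2<N^4/8<L+N$.

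It remains to treat $N=7,8,9$. As $72=9^2-9=12^2/2$, the colour of $72$ differs from the colours of both $9$ and $12$. Hence
\begin{equation}\label{nine}
9\text{ and }12\text{ have the same colour if } N\leq9 \text{ and } L\geq72.
\end{equation}
So in the second case above $k\neq9$, since $k=9$ would force $l\leq11$. That case leaves only $(N,k)=(7,7),(8,8),(9,11)$. Taking both cases together, we have
\[
\begin{array}{llll}
N=7:\quad&L\geq312,\quad&a\leq8,\quad&19\leq b\leq24,\\
N=8:&L\geq511,&a\leq9,&24\leq b\leq27,\\
N=9:&L\geq840,&a\leq12,&31\leq b\leq32.
\end{array}
\]
For each of these $b$ the following table writes $b^2=(u^2-x)+(v^2-y)$ with $u,v,x,y\in[a,b-1]$ and both summands at most $L$. This contradicts Lemma~\ref{chain}.
\[
\begin{array}{c|ccccccccccc}
b&19&20&21&22&23&24&25&26&27&31&32\\ \hline
u&14&14&15&16&16&17&18&19&19&22&23\\
x&16&10&20&14&8&18&12&23&16&26&17\\
v&14&15&16&16&17&18&18&19&20&23&23\\
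y&15&11&20&14&8&19&11&23&16&26&17\\ \hline
u^2-x&180&186&205&242&248&271&312&338&345&458&512\\
v^2-y&181&214&236&242&281&305&313&338&384&503&512
\end{array}
\]

\subsection*{The lower bound for $N\geq7$}
Let $L=\Phi(M)-1$, and use the notation of the proof of Lemma~\ref{long} with $b=M$. In the first case of the formula put $G=\emptyset$. In the second put $G=[M^2/2,L]$ if $\alpha\geq\beta$, and $G=[M^2-L,M^2/2]$ if $\alpha<\beta$. Then $G$ lies strictly between $\max I_{t-1}$ and $\min I_t$, so it meets no $I_z$. Colour $[N,M-1]\cup G$ red and the rest of $[N,L]$ blue.

Since $L<M^2/2+M-N$, every element of $G$ exceeds $(M-1)^2/2$, and every solution in $[N,L]$ has $z\leq M$. In particular $M$ is blue. Consider a solution with $x\leq y$.

If $z=M$, then $x\in[M^2-L,M^2/2]$ and $y\in[M^2/2,L]$. This is impossible in the first case of the formula, and in the second case one of $x,y$ is red.

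If $z<M$, then $z$ is red. Two elements of $[N,M-1]$ have sum less than $N^2$, and two elements of $G$ have sum greater than $(M-1)^2$. If $x\in[N,M-1]$, then $y\in I_z$, so $y\notin G$. Thus $x$ and $y$ are not both red. The colouring is good, and $F(N)=\Phi(M)$.

\subsection*{The cases $N\leq6$}
The solution $(2,2,2)$ gives $F(1)=F(2)=2$. The other lower bounds come from the following colourings of $[N,L]$.
\[
\begin{array}{c|c|l|l}
N&L&\text{blue numbers}&\text{red } z\leq\sqrt{2L}\\ \hline
3&31&[4,7]&3\\
4&112&[6,14]\cup\{20,21\}&4,5\\
5&131&[6,15]\cup\{20\}\cup[125,128]&5,16\\
6&225&[8,20]\cup[23,30]\cup\{42,43\}\cup[221,225]&6,7,21
\end{array}
\]
For each $z$ in the last column, every representation $z^2=x+y$ in $[N,L]$ uses a blue number. The squares that are sums of two blue numbers have their roots in $\{3\}$, $\{4,5\}$, $\{4,5,16\}$ and $\{4,5,6,7\}$ respectively, and none of these roots is blue. So the four colourings are good.

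For the upper bounds, suppose that $[N,L]$ has a good colouring in which $N$ is red, and let $k$ be the first switch. In each case we reach a monochromatic solution.

\emph{$N=3$, $L=32$.} Here $6=3^2-3$ is blue. If $4$ is red, then $5$, $12$ and $13$ are blue, and $12+13=5^2$. If $4$ is blue, then $8$ and $32=6^2-4$ are red, and $32+32=8^2$.

\emph{$N=4$, $L=113$.} Here $8$ and $12$ are blue, so $32$ and $72$ are red, and $9$ is blue by \eqref{nine}. From $4+32=6^2$ we see that $6$ is blue. Then $28=6^2-8$ is red, and $28+72=10^2$ shows that $10$ is blue. If $5$ is blue, then $13=5^2-12$, $75=9^2-6$ and $94=10^2-6$ are red, and $75+94=13^2$. If $5$ is red, then $11=4^2-5$ and $21=5^2-4$ are blue. So $15=6^2-21$, $112=11^2-9$ and $113=11^2-8$ are red, and $112+113=15^2$.

\emph{$N=5$, $L=132$.} Here $20$ is blue and $k\leq12$. Lemma~\ref{short}(i) leaves $k\in\{5,7,12\}$. If $k=12$, then $(9^2-5)+(10^2-7)=13^2$ is a blue solution. If $k=7$, then $(7^2-5)+20=8^2$ is one. If $k=5$, then $16=6^2-20$ is red, so $9=5^2-16$ is blue, and $12$ is blue by \eqref{nine}. Then $(12^2-20)+(12^2-12)=16^2$ is a red solution.

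\emph{$N=6$, $L=226$.} Here $30$ is blue and $k\leq17$. Lemma~\ref{short}(i) leaves $k\in\{6,7,16,17\}$. For $k=16$ and $k=17$ we have the blue solutions $(12^2-12)+(13^2-12)=17^2$ and $(13^2-7)+(13^2-7)=18^2$. For $k\in\{6,7\}$, Lemma~\ref{short}(ii) shows that $[k+1,16]$ is blue. If $k=6$, then $19=7^2-30$ is red, and $(14^2-16)+(14^2-15)=19^2$ is a red solution. If $k=7$, then $43=7^2-6$ is blue, so $21=8^2-43$ is red, and $(15^2-10)+(16^2-30)=21^2$ is a red solution.

This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
Put $\rho=\sqrt{M^2/2+N}=M/\sqrt2+o(1)$. The first case of the formula holds exactly when
\[
\lceil\rho\rceil-\rho\leq\frac{M-N-1}{\lceil\rho\rceil+\rho}=\frac1{\sqrt2}+o(1).
\]
By Weyl's theorem, applied separately to even and odd $N$, the numbers $\rho$ are equidistributed modulo $1$. So this case has density $1/\sqrt2$. In the second case \eqref{gap} shows that $F(N)-M^2/2$ lies between $(\sqrt2-1)M/2$ and $(\sqrt2-1)M$, up to an error $O(N)$.
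\end{remark}

\section{Proof of Theorem~\ref{poly}}

Throughout this section $N$ is large. Roth's theorem \cite{roth} states that if $\lambda$ is a real algebraic irrational and $\eps>0$, then $\|q\lambda\|\gg_{\lambda,\eps}q^{-1-\eps}$ for all integers $q\geq1$. We apply it to $2^{1/d}$ and $2^{1-1/d}$. The following lemma takes the place of Lemma~\ref{long}.

\begin{lemma}\label{run}
Let $0<\eps<1/10$ and $b\geq2N$. Suppose that $[b/2,b-1]$ is red and $b$ is blue. Then $L\leq p(b)/2+O(b)$ if $d=2$, and $L\leq p(b)/2+O(b^{d-2/3+\eps}\log b)$ if $d\geq3$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of non-negative integer combinations of the numbers $p(b)-p(u)$ with $u\in[b/2,b-1]$. Put $\Sigma^+=\Sigma+[b+1,2b-2]$. Every element of $[b+1,2b-2]$ is a sum of two red numbers. So Lemma~\ref{chain} with $u_1=u_r=z$ shows that
\begin{equation}\label{goal}
z\in[b/2,b-1]\ \text{ and }\ 2p(z)-p(b)\in\Sigma^+\quad\Longrightarrow\quad L<p(z).
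\end{equation}
Put $D=p(b)-p(b-1)\asymp b^{d-1}$ and $H=b^{1/3+\eps}$. We claim that $\Sigma^+$ contains an interval $[S,S+\eta D]$ with $S\geq0$, where
\[
\begin{array}{lll}
S=O(D),&\eta\asymp1&\text{if } d=2,\\
S=O(HD\log b),\quad&\eta\asymp H^2/b\quad&\text{if } d\geq3.
\end{array}
\]
For $d=2$ the interval $[b+1,2b-2]$ will do.

Let $d\geq3$. For integers $2\leq j\leq d$ and $1\leq h\leq H$, the mean value theorem for finite differences gives
\[
\sum_{i=0}^j(-1)^i\binom ji p(b-ih)=h^jp^{(j)}(\xi)\asymp h^jb^{d-j}
\]
for some real $\xi$ between $b-jh$ and $b$. The coefficients on the left sum to zero, so this number is a difference of two elements of $\Sigma$ of size $O(HD)$. For fixed $j$, the numbers $h^jb^{d-j}$ start at $b^{d-j}$ and have consecutive ratios at most $2^d$. If $j\geq3$, they go past $b^{d-j+1}$. Hence for every integer $s\geq0$ with $2^s\leq H^2b^{d-2}$, one of these differences is $\asymp2^s$. After multiplying by bounded positive integers, we obtain $\sigma_s,\sigma'_s\in\Sigma$ of size $O(HD)$ such that $e_s=\sigma'_s-\sigma_s$ satisfies
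\[
C2^s\leq e_s\leq C2^{s+1},
\]
where $C\geq1$ depends only on $p$. As $e_{s+1}\leq4e_s$, the greedy algorithm approximates every real number between $0$ and $H^2b^{d-2}$ to within $2C$ by a sum $\sum_sn_se_s$ with $n_s\in[0,4]$. Put $\sigma=4\sum_s\sigma_s=O(HD\log b)$. Then
\[
\sigma+\sum_sn_se_s=\sum_s\bigl((4-n_s)\sigma_s+n_s\sigma'_s\bigr)\in\Sigma .
\]
The claim follows with $S=\sigma+3b/2$ and $\eta D=H^2b^{d-2}$.

Now put $\psi(z)=(2p(z)-p(b)-S)/D$. Since $\Sigma^++D\subseteq\Sigma^+$, an integer $z$ satisfies $2p(z)-p(b)\in\Sigma^+$ whenever $\psi(z)$ is non-negative and has fractional part at most $\eta$. Let $z_0$ be the least integer with $z_0\geq b/2$ and $\psi(z_0)\geq0$. Then
\[
p(z_0)=\frac{p(b)}2+O(S+D),\qquad \frac{z_0}b=2^{-1/d}+O\Bigl(\frac{1+S/D}b\Bigr).
\]
Let $T$ be a large constant if $d=2$, and let $T=b^{1/3}$ if $d\geq3$. Since $\psi'(x)=2(x/b)^{d-1}+O(1/b)$ for $b/2\leq x\leq b$, we have
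\[
\psi(z_0+n)=\psi(z_0)+2^{1/d}n+O\Bigl(\frac{T(T+S/D)}b\Bigr)\qquad(0\leq n\leq T).
\]
The error term is $o(\eta)$. Indeed, it is $O(1/b)$ for $d=2$, while for $d\geq3$ it is $O(b^{-1/3+\eps}\log b)$ and $\eta\asymp b^{-1/3+2\eps}$.

Next, every real number is within $\eta/4$, modulo $1$, of some $2^{1/d}n$ with $n\in[0,T]$. For $d=2$ this holds if $T$ is large enough, because $\sqrt2$ is irrational. For $d\geq3$, Dirichlet's theorem gives a reduced fraction $a/q$ with $q\leq T$ and $|2^{1/d}q-a|\leq1/T$. By Roth's theorem $q\gg T^{1-\eps}$. The numbers $2^{1/d}n$ with $0\leq n<q$ come within $2/q=o(\eta)$ of every point modulo $1$, as required.

Aiming at the fractional part $\eta/2$, we find $z\in[z_0,z_0+T]$ to which \eqref{goal} applies. Thus $L<p(z)=p(b)/2+O(S+TD)$.
\end{proof}

\subsection*{The upper bound}
By \eqref{klp} we have $E(N)\geq0$. Take a good colouring of $[N,L]$ with $L\geq p(M)/2$, and let $k<M$ be its first switch. To prove (a), it suffices to find $b\leq M$ to which Lemma~\ref{run} applies, possibly with the colours exchanged.

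If $k+1\geq2N$, take $b=k+1$. Otherwise Lemma~\ref{two} gives a second switch $l=O(N^{d-1})=o(M)$. Then $p(l)\leq L$, and the second part of Lemma~\ref{two} gives $l^{d-1}\gg k^d$. Hence $l+1\geq2(k+1)$, and we take $b=l+1$. This proves (a).

\subsection*{The lower bound}
Let $d\geq3$. Fix $\delta$, let $N$ be large in terms of $\delta$, and put $K=\delta M^{1/3}$. The implied constants below do not depend on $\delta$. Suppose that
\begin{equation}\label{small}
L:=F_p(N)\leq p(M)/2+KM^{d-1}.
\end{equation}
We derive a Diophantine condition on $M$, and then show that it rarely holds.

Let $X$ be the set of integers of the form
\[
p(z)-j-\sum_{i=1}^r\bigl(p(v_i)-p(u_i)\bigr),
\]
where $r\geq0$, $z,j,u_i\in[N,M-1]$, $v_i\geq M$ and $p(z)-j\leq L$. Let $Y=\{p(v)-x: x\in X,\ v\geq M\}$. We claim that $X\cap Y\neq\emptyset$.

Suppose not, and colour $[N,L]$ as follows. The interval $[N,M-1]$ is red. In $[M,L]$, elements of $X$ are blue and elements of $Y$ are red. Each remaining number is blue if it is less than $p(M)/2$, and red otherwise. All elements of $Y$ are at least $p(M)-L>2M$, so $[M,2M]$ is blue. By the definition of $L$ there is a monochromatic solution, say with $x\leq y$. It has $z\leq2M$, since $p(2M)>2L$.

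If $z\geq M$, then the solution is blue and $y\geq p(M)/2$. So $y\in X$, whence $x\in Y$ and $x$ is red, a contradiction. If $z<M$, then the solution is red and $x<p(M)/2$. So $x<M$ or $x\in Y$, and either way $y=p(z)-x\in X$. Also $y\geq\lceil p(N)/2\rceil=M$, so $y$ is blue, again a contradiction. This proves the claim.

Thus two elements of $X$ have sum $p(v)$ for some $v\geq M$. Rearranging, we get
\begin{equation}\label{relation}
(p(z)-j)+(p(z')-j')=p(M)+\sum_i|p(w_i)-p(M)|,
\end{equation}
where $z,z',j,j'\in[N,M-1]$, the $w_i\geq N$ are integers, and both brackets on the left are at most $L$. We have $|p(w)-p(M)|\gg|w-M|M^{d-1}$ for all $w\geq N$. So \eqref{small} gives $m:=\sum_i|w_i-M|=O(K)$. Let $\zeta>N$ be the real number with $p(\zeta)=p(M)/2$. Both brackets in \eqref{relation} lie in $[p(M)-L,L]$, so $z,z'=\zeta+O(K)$. Expand the left side about $\zeta$ and the right side about $M$. As $j+j'=O(M)$ and $d\geq3$, we find
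\[
(z+z'-2\zeta)p'(\zeta)=mp'(M)+O(K^2M^{d-2}).
\]
Write $p(x)=A(x+\kappa)^d+O(x^{d-2})$, and put $\mu=2^{1-1/d}$ and $\gamma=(\mu-2)\kappa$. Then
\[
2\zeta=\mu M+\gamma+O(1/M),\qquad p'(M)/p'(\zeta)=\mu+O(1/M).
\]
Since $z+z'$ is an integer, we conclude that
\begin{equation}\label{dioph}
\|\mu(M+m)+\gamma\|=O(\delta^2M^{-1/3})\quad\text{for some integer } m=O(\delta M^{1/3}).
\end{equation}

We now count the $N$ with $R<N\leq2R$ that satisfy \eqref{small}, for large $R$. Put $T=R^{d/3}\asymp M^{1/3}$. By Dirichlet's theorem there is $q\in[1,T]$ such that $q\mu$ differs from an integer by some $\xi$ with $|\xi|\leq1/T$. By Roth's theorem $|\xi|\gg T^{-2}$. Multiplying \eqref{dioph} by $q$ and using $M=p(N)/2+O(1)$, we obtain
\begin{equation}\label{rare}
\|\xi p(N)/2+q\gamma\|=O(\delta).
\end{equation}
Here $q$ and $\xi$ depend on $R$, but not on $N$.

Weyl's inequality \cite[Lemma~2.4]{vaughan} states that if the leading coefficient of a real polynomial $g$ of degree $d$ is within $Q^{-2}$ of a reduced fraction with denominator $Q$, then
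\[
\sum_{R<n\leq2R}e^{2\pi ig(n)}\ll R^{1+\eps}\bigl(Q^{-1}+R^{-1}+QR^{-d}\bigr)^{2^{1-d}}.
\]
For a fixed integer $h\neq0$ take $g=h\xi p/2$, $Q=\lfloor2/|h\xi A|\rfloor$ and the fraction $\pm1/Q$. Then $R^{d/3}\ll_hQ\ll R^{2d/3}$, so the sum is $o(R)$. By Weyl's criterion, the points $\xi p(N)/2+q\gamma$ with $R<N\leq2R$ become equidistributed modulo $1$ as $R\to\infty$. Hence \eqref{rare} holds for at most $O(\delta R)+o(R)$ of these $N$. Summing over dyadic ranges proves (b), and the last assertion of the theorem follows from (a) and (b) because $M\asymp N^d$. \qed

\end{document}
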